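\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}
\title{Random greedy triangle-packing \\ via a sum of squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The random greedy triangle-packing algorithm deletes the edges of uniformly chosen triangles from $K_n$ for as long as it can. Bohman, Frieze and Lubetzky first passed the barrier at $n^{7/4}$ by showing that with high probability it leaves $O(n^{5/3}\log^4 n)$ edges. Their proof, like those of the sharper results that followed, keeps every co-degree concentrated with the help of auxiliary subgraph counts.

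We give a short proof that the expected number of edges left is $O(n^{5/3})$, which implies their theorem. Besides the number of edges we follow just one quantity, the sum of the squared deviations of the co-degrees, and only in expectation. An elementary inequality in three variables bounds its drift in every graph, so no concentration inequality, stopping time or union bound is needed. Replacing the square by a piecewise quadratic function improves the bound to $O(n^{3/2}\log n)$.
\end{abstract}

\section{Introduction}

Let $G(0)=K_n$, and as long as $G(i)$ contains a triangle, obtain $G(i+1)$ by deleting the three edges of a uniformly random one. Write $E(i)$ for the edge set of $G(i)$ and $M$ for the total number of steps. The deleted triangles form a partial Steiner triple system, and we wish to bound $|E(M)|$, the number of pairs it fails to cover. An event holds \emph{with high probability} (w.h.p.) if its probability is $1-o(1)$ as $n\to\infty$.

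Bollob\'as and Erd\H{o}s conjectured in 1990 that $\E|E(M)|$ has order $n^{3/2}$ (see~\cite{BFL15}). Spencer~\cite{Spencer} and R\"odl and Thoma~\cite{RT} proved that $|E(M)|=o(n^2)$ w.h.p., and Grable~\cite{Grable} obtained $n^{11/6+o(1)}$ and outlined an improvement to $n^{7/4+o(1)}$. Bohman, Frieze and Lubetzky proved the bound $O(n^{7/4}\log^{5/4}n)$ in~\cite{BFL10}, then $O(n^{5/3}\log^4 n)$ in~\cite{BFL11}, and finally showed in~\cite{BFL15} that $|E(M)|=n^{3/2+o(1)}$ w.h.p. Joos and K\"uhn~\cite{JK} extended the last result to hypergraphs. Recently OpenAI~\cite{OpenAI} and Keevash~\cite{Keevash} showed that $|E(M)|/n^{3/2}\to 1/(2\sqrt2)$ in $L^2$. Both analyze the end of the process, and rely on the earlier concentration estimates to reach it.

The difficulty at the exponent $7/4$ can be seen heuristically. At edge density $p$ an edge $e$ should lie in about $np^2$ triangles; let $X_e$ be the relative error in this estimate. A triangle $\{e,f,g\}$ is lost sooner when $f$ and $g$ lie in many triangles. To first order, and in the time scale $\log(1/p)$, the drift of $X_e$ is minus the average of $X_f+X_g$ over the triangles containing $e$. The worst case allows $\max_e|X_e|$ to grow like $p^{-2}$, so that early errors of size $n^{-1/2}$ reach order one when $p=n^{-1/4}$. In~\cite{BFL11} this is overcome by proving simultaneous concentration for six families of variables, using critical intervals and Freedman's inequality.

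Our approach is to give up on $\max_e|X_e|$ and study $\sum_e X_e^2$. The drift of this sum splits into contributions of single triangles, and within each triangle the cross terms complete to a square of the favorable sign. What remains is bounded by a multiple of the sum itself, however irregular the graph may be. This gives the main theorem of~\cite{BFL11} in a slightly stronger form.

\begin{maintheorem}\label{thm:main}
The random greedy triangle-packing algorithm on $n$ vertices satisfies $\E|E(M)|=O(n^{5/3})$. Consequently, for any $\omega(n)\to\infty$ we have $|E(M)|\le \omega(n)\,n^{5/3}$ w.h.p., and in particular $|E(M)|=O(n^{5/3}\log^4 n)$ w.h.p.
\end{maintheorem}

With a different function in place of the square, the same argument reaches the correct exponent, and so also recovers the upper bound of~\cite{BFL15}.

\begin{maintheorem}\label{thm:sharp}
The same algorithm satisfies $\E|E(M)|=O(n^{3/2}\log n)$.
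\end{maintheorem}

Both bounds follow from~\cite{Keevash,OpenAI}; our contribution is the proof. It is self-contained, and it bypasses the estimates on individual co-degrees in~\cite{BFL11,BFL15} rather than reproving them. Several ingredients have precedents. Continuous time was used for this problem by Spencer~\cite{Spencer}, and the logarithmic clock appears in~\cite{Keevash,OpenAI}. The sum of the squared co-degrees occurs in~\cite{BFL10,BFL11} in the drift of the triangle count, where it is bounded above by means of the uniform co-degree estimates. The linearized dynamics described above is studied in~\cite{Keevash,OpenAI} for survival probabilities in a tree model. In particular, Keevash~\cite[\S2.3]{Keevash} observes that a perturbation summing to zero on every triangle grows like $1/p$. This is exactly the case in which our completed square vanishes.

Section~\ref{sec:estimates} states the estimate behind Theorem~\ref{thm:main} and deduces the theorem from it, and Section~\ref{sec:proof} proves that estimate. Section~\ref{sec:sharp}, which is not needed for Theorem~\ref{thm:main}, proves Theorem~\ref{thm:sharp}.

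\section{Mean-square Estimates}\label{sec:estimates}

For $t\ge0$ set
\[ p=p(t)=e^{-t}\qquad\mbox{and}\qquad D=D(t)=np^2\,. \]
Let $(G_t)_{t\geq0}$ be the Markov chain with $G_0=K_n$ in which each triangle present at time $t$ has its edges deleted at rate $1/D(t)$. All triangles have the same rate, so the successive states of this chain are distributed as $G(0),\ldots,G(M)$. In particular, $G_t$ has at least $|E(M)|$ edges for every $t$.

We write $E$ for the edge set of the current graph $G$ and regard a triangle as a set of three edges. Sums over $e$ range over $E$, and sums over $T$ range over the triangles of $G$. The chain has finitely many states, so for any function $H(t,G)$ that is continuously differentiable in $t$, the forward equation gives
\begin{equation}\label{eq:forward}
\frac{d}{dt}\,\E H(t,G_t)=\E\,\cL H(t,G_t)\,,\qquad\mbox{where}\qquad
\cL H=\partial_t H+\frac1D\sum_T\big[H(t,G-T)-H(t,G)\big]\,.
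\end{equation}
We call $\cL H$ the \emph{drift} of $H$. For $e\in E$ let $Y_e$ be the number of triangles containing $e$, that is, the co-degree of its endpoints, and define
\[ X_e=\frac{Y_e}{D}-1\,,\qquad F=\sum_e X_e^2\,. \]

\begin{theorem}\label{thm:ms}
For all $n\ge3$ and all $t\geq 0$ such that $p\ge n^{-1/3}$, the graph $G_t$ satisfies
\[ \E\bigg[\frac{|E|}{n^2p}+\frac{p^2F}{n}\bigg]\le e^{17}\,. \]
\end{theorem}

Taking $p=n^{-1/3}$ gives $\E|E(M)|\le \E|E|\le e^{17}n^{5/3}$. By Markov's inequality, $|E(M)|$ exceeds $\omega(n)\,n^{5/3}$ with probability at most $e^{17}/\omega(n)$, and Theorem~\ref{thm:main} follows.

\section{Proof of Theorem~\ref{thm:ms}}\label{sec:proof}

We bound the drifts of $F$ and $|E|$ in terms of these two variables alone, and then integrate. The bounds on the drifts are deterministic and hold for every graph.

\subsection{A single triangle}

\begin{lemma}\label{lem:three}
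If $x_1,x_2,x_3>-1$ and $s=x_1+x_2+x_3$, then
\[ \sum_i x_i^2-2s^2\le 2\sum_i\frac{x_i^2}{1+x_i}\,. \]
\end{lemma}

\begin{proof}
If all three numbers are negative then so is the left side. Otherwise the negative ones sum to $-a$ for some $0\le a\le 2$, and the others sum to $a+s$. The left side is then at most
\[ a^2+(a+s)^2-2s^2=2a^2+2as-s^2\,. \]
By the AM--GM inequality, $2x_i^2/(1+x_i)\ge 2a|x_i|-\frac12a^2(1+x_i)$, so the right side is at least
\[ 2a(2a+s)-\tfrac12a^2(3+s)=\tfrac52a^2+2as-\tfrac12a^2s\,. \]
The second bound minus the first is $s^2-\frac12a^2s+\frac12a^2=\big(s-\frac14a^2\big)^2+\frac1{16}a^2(8-a^2)\ge0$.
\end{proof}

\subsection{Co-degree deviations ($F$)}

\begin{lemma}\label{lem:F}
For every graph and every $t$ we have $\displaystyle \cL F\le 2F+\frac{16}{D}\big(|E|+F\big)$.
\end{lemma}

\begin{proof}
For a triangle $T$ put $S_T=\sum_{e\in T}X_e$. For $e\in E\setminus T$ let $c_{e,T}$ be the decrease in $Y_e$ caused by deleting $T$, and put $C_e=\sum_{T\not\ni e}c_{e,T}$. At most two edges of $T$ share a vertex with $e$, and two edges lie in at most one common triangle, so $c_{e,T}\le2$. A triangle $\{e,f,g\}$ shares an edge with exactly $(Y_f-1)+(Y_g-1)$ triangles that avoid $e$. Summing over the triangles containing $e$ gives
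\begin{equation}\label{eq:C}
C_e=\sum_{T=\{e,f,g\}}(Y_f+Y_g-2)=2(D-1)Y_e+D\sum_{T\ni e}(S_T-X_e)\,.
\end{equation}
The first equality also shows that $\sum_eC_e=2\sum_eY_e(Y_e-1)\le2\sum_eY_e^2$.

Deleting $T$ removes from $F$ the three terms with $e\in T$, and changes each other term by
\[ \Big(X_e-\frac{c_{e,T}}D\Big)^2-X_e^2\le-2X_e\,\frac{c_{e,T}}{D}+\frac{2c_{e,T}}{D^2}\,. \]
Moreover $\partial_tX_e=2Y_e/D$. Using~\eqref{eq:C}, and then $2X_e\le 2Y_e/D$, we obtain
\begin{align}
\cL F&\le-\frac1D\sum_T\sum_{e\in T}X_e^2+\sum_e2X_e\Big(\frac{2Y_e}{D}-\frac{C_e}{D^2}\Big)+\frac{2}{D^3}\sum_eC_e\notag\\
&=-\frac1D\sum_T\sum_{e\in T}\big[X_e^2+2X_e(S_T-X_e)\big]+\frac{2}{D^2}\sum_e2X_eY_e+\frac{2}{D^3}\sum_eC_e\notag\\
&\le-\frac1D\sum_T\sum_{e\in T}\big[X_e^2+2X_e(S_T-X_e)\big]+\frac{8}{D^3}\sum_eY_e^2\,.\label{eq:drift}
\end{align}
Since $Y_e^2/D^2=(1+X_e)^2\le2(1+X_e^2)$, the last term is at most $\frac{16}D(|E|+F)$. An edge that lies in a triangle has $X_e>-1$, so Lemma~\ref{lem:three} applies to every $T$, and the first term in~\eqref{eq:drift} equals
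\[
\frac1D\sum_T\Big(\sum_{e\in T}X_e^2-2S_T^2\Big)\le\frac2D\sum_T\sum_{e\in T}\frac{X_e^2}{1+X_e}
=2\sum_T\sum_{e\in T}\frac{X_e^2}{Y_e}=2\sum_{e:\,Y_e>0}X_e^2\le2F\,.\qedhere
\]
\end{proof}

\subsection{Number of edges ($|E|$)}

Each deletion removes three edges, and $\sum_eY_e$ is three times the number of triangles. Hence
\begin{equation}\label{eq:edges}
\cL|E|=-\frac1D\sum_eY_e=-|E|-\sum_eX_e\,,
\end{equation}
which is at most $-|E|+\sqrt{|E|F}$ by Cauchy--Schwarz. Let $A=|E|/(n^2p)$ and $B=p^2F/n$. As $p'=-p$, this bound and Lemma~\ref{lem:F} become
\[ \cL A\le\sqrt{\frac{AB}{np^3}}\qquad\mbox{and}\qquad \cL B\le16pA+\frac{16}{np^2}B\,. \]
For $p\ge n^{-1/3}$ we have $1/(np^2)\le p$, so by~\eqref{eq:forward} the function $z(t)=\E[A+B]$ satisfies
\[ z'(t)\le\big(n^{-1/2}e^{3t/2}+16e^{-t}\big)\,z(t)\qquad\mbox{for }0\le t\le\tfrac13\log n\,. \]
The integral of the coefficient over this interval is at most $\frac23+16$, and therefore $z(t)\le e^{17}z(0)$. In $K_n$ every edge has $X_e=-2/n$ at time $0$, so $z(0)=\binom n2(n^{-2}+4n^{-3})\le1$. This proves Theorem~\ref{thm:ms}, and with it Theorem~\ref{thm:main}.\qed

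\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

The exponent $5/3$ came from the factor $2$ on the right side of Lemma~\ref{lem:three}. We now lower this factor to $1+o(1)$ by giving less weight to large deviations. Let $n\ge8$ and $\epsilon=1/\log n\le\frac12$. Decompose a real number as $x=w+u-v$, where
\[ u=\max\{x-\epsilon,0\}\,,\qquad v=\max\{-x-\epsilon,0\}\,, \]
and $w$ is the point of $[-\epsilon,\epsilon]$ nearest to $x$. Define
\[ h(x)=w^2+2\epsilon(u+v)\,,\qquad \phi(x)=h(x)+2\epsilon u^2\,,\qquad \Phi=\sum_e\phi(X_e)\,. \]
Up to a factor of two, $h$ is Huber's loss function~\cite{Huber}. The function $\phi$ is continuously differentiable, and $\phi'(x)=2w+4\epsilon u$ is nondecreasing and $2$-Lipschitz.

\subsection{A single triangle}

\begin{lemma}\label{lem:three-sharp}
If $x_1,x_2,x_3>-1$ and $s=x_1+x_2+x_3$, then
\[ -\sum_i\big[\phi(x_i)+\phi'(x_i)(s-x_i)\big]\le(1+10\epsilon)\sum_i\frac{\phi(x_i)}{1+x_i}\,. \]
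\end{lemma}

\begin{proof}
Write $x_i=w_i+u_i-v_i$ as above, and let $W,U,V$ be the sums of the $w_i$, the $u_i$ and the $v_i$. Each $v_i$ is less than $1$, which gives the following facts.
\begin{itemize}
\item If $U>0$ then some $w_i$ equals $\epsilon$, so $W\ge-\epsilon$ and $V\le2$.
\item If $V>0$ then some $w_i$ equals $-\epsilon$, so $W\le\epsilon$. If $V>1$ then at least two do, so $W\le-\epsilon$.
\end{itemize}
We first claim that
\begin{equation}\label{eq:UVW}
W(V-U)+\epsilon U(2V-U)\le\epsilon(U+V)\,.
\end{equation}
For $U=0$ this reads $WV\le\epsilon V$, which holds, so let $U>0$. If $U<V\le1$, the two terms on the left are at most $\epsilon(V-U)$ and $2\epsilon U$. Otherwise either $U\ge V$, or $V>1$ and hence $W=-\epsilon$. In both cases the first term is at most $\epsilon(U-V)$ and the second is at most $\epsilon V^2\le2\epsilon V$. This proves~\eqref{eq:UVW}.

From $wx=w^2+\epsilon(u+v)$ and $ux=u^2+\epsilon u$ we get $x\phi'(x)-\phi(x)=w^2+2\epsilon u^2+4\epsilon^2u$. As $\sum_iu_i^2\le U^2$, the left side in the lemma is at most
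\begin{align*}
&\sum_iw_i^2+2\epsilon U^2+4\epsilon^2U-(W+U-V)(2W+4\epsilon U)\\
&\qquad=\sum_iw_i^2-2W^2+4\epsilon U(\epsilon-W)+2\big[W(V-U)+\epsilon U(2V-U)\big]\\
&\qquad\le\sum_iw_i^2+8\epsilon^2U+2\epsilon(U+V)\;\le\;(1+4\epsilon)\sum_ih(x_i)\,.
\end{align*}
Finally, $x\le\epsilon+u$ and $uh(x)=\epsilon^2u+2\epsilon u^2$, so
\[ (1+x)h(x)\le\phi(x)+\epsilon h(x)+\epsilon^2u\le(1+2\epsilon)\phi(x)\,. \]
The lemma follows since $(1+4\epsilon)(1+2\epsilon)\le1+10\epsilon$.
\end{proof}

\subsection{Co-degree deviations and number of edges ($\Phi$ and $|E|$)}

The properties of $\phi'$ give $\phi(x-\delta)-\phi(x)\le-\delta\phi'(x)+\delta^2$ for all real $x,\delta$, as well as $\phi'(X_e)\le2\max\{X_e,0\}\le2Y_e/D$. These are the only two facts about the square used in deriving~\eqref{eq:drift}. The same three lines, with $\phi(X_e)$ and $\phi'(X_e)$ in place of $X_e^2$ and $2X_e$, therefore show that
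\[ \cL\Phi\le-\frac1D\sum_T\sum_{e\in T}\big[\phi(X_e)+\phi'(X_e)(S_T-X_e)\big]+\frac{16}D\sum_e(1+X_e^2)\,. \]
By Lemma~\ref{lem:three-sharp}, the first term is at most $(1+10\epsilon)\sum_T\sum_{e\in T}\phi(X_e)/Y_e\le(1+10\epsilon)\Phi$. For $x\ge-1$ we have
\[ x^2\le1+u+u^2\le1+\frac{\phi(x)}{2\epsilon}\qquad\mbox{and}\qquad -x\le\epsilon+v\le\epsilon+\frac{\phi(x)}{2\epsilon}\,. \]
Using the first of these above and the second in~\eqref{eq:edges}, we find that
\[ \cL\Phi\le\Big(1+10\epsilon+\frac8{\epsilon D}\Big)\Phi+\frac{32}D|E|\qquad\mbox{and}\qquad
\cL|E|\le-(1-\epsilon)|E|+\frac{\Phi}{2\epsilon}\,. \]
Now let $Z=\Phi+|E|/(\epsilon D)$. Since $(1/D)'=2/D$ and $\epsilon\le\frac12$, these bounds combine to give
\[ \cL Z\le\Big(1+33\epsilon+\frac5{\epsilon^2D}\Big)Z\,. \]
We integrate up to the time $t\le\frac12\log n$ at which $p=n^{-1/2}\log n$, that is, $\epsilon^2D=1$. The integral of the coefficient is at most $t+\frac{33}2+\frac52=t+19$. At time $0$ we have $Z\le2+n/(2\epsilon)\le n/\epsilon$, because $\phi(x)\le x^2$. By~\eqref{eq:forward} it follows that $\E Z\le e^{19}n/(\epsilon p)$ at time $t$, and so
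\[ \E|E(M)|\le\epsilon D\,\E Z\le e^{19}n^2p=e^{19}n^{3/2}\log n\,. \]
This proves Theorem~\ref{thm:sharp}.\qed

\end{document}
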